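\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\title{Covering by homothets and the generalized Soltan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a convex body $B\subset\mathbb{R}^d$, let $g_\alpha(B)$ be the infimum of $\sum\lambda_i^\alpha$ over finite coverings of $B$ by translates of homothets $\lambda_iB$ with $0<\lambda_i<1$. Extending a conjecture of Soltan, Glazyrin conjectured that the infimum of $g_\alpha(B)$ over all $B$ is $d+1-\lceil\alpha\rceil$. We prove that $g_\alpha(B)=d+1-\lceil\alpha\rceil$ for ellipsoids and for simplices, in every dimension and for every exponent $0\leq\alpha\leq d+1$. For arbitrary convex bodies the conjecture remains open, but we show that it is asymptotically correct whenever $\alpha=o(d)$ and gives the right order of magnitude whenever $\alpha/d$ is bounded away from $1$.
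\end{abstract}

\section{Introduction}\label{sect:intro}

By a convex body we mean a compact convex set with non-empty interior. Suppose a convex body $B\subset\mathbb{R}^d$ is covered by finitely many smaller homothets $B_i=\lambda_iB+t_i$. Comparing volumes gives $\sum\lambda_i^d\geq 1$. To describe what can be said about other powers of the coefficients, we use the notation of \cite{gla19b}:
$$g_\alpha(B)=\inf\left\{\sum_{i=1}^N\lambda_i^\alpha:\ B\subseteq\bigcup_{i=1}^N(\lambda_iB+t_i),\ 0<\lambda_i<1\right\},\qquad g_\alpha(d)=\inf_{B\subset\mathbb{R}^d}g_\alpha(B).$$

Soltan conjectured in 1990 that $g_1(d)\geq d$ (see \cite[Section 3.2]{bra06} and \cite{amb23}). Soltan and V\'as\'arhelyi \cite{sol93} proved his inequality in the plane and for coverings by $d+1$ homothets. Glazyrin \cite{gla19a} proved it for Euclidean balls and proposed the following extension, which is Conjecture 2 of \cite{gla19b}.

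\begin{conjecture}[Glazyrin]\label{conj:general}
If $0\leq\alpha\leq d+1$, then $g_\alpha(d)=d+1-\lceil\alpha\rceil$.
\end{conjecture}

The ball shows that $g_\alpha(d)\leq d+1-\lceil\alpha\rceil$ \cite{gla19a,gla19b}, so the question is the lower bound, and it suffices to treat integer exponents. At $\alpha=0$ this is the classical fact that at least $d+1$ smaller homothets are needed. At $\alpha=d$ it is the volume bound. Between these two ends, the conjecture says that coverings by homothets are necessarily wasteful. For example, it predicts that $N$ translates of $\lambda B$ covering $B$ satisfy $N\lambda^d\geq(m+1)\lambda^m$ for all integers $0\leq m\leq d$. In this sense it is an analogue, for copies of unequal sizes, of the Coxeter--Few--Rogers bound for coverings of space by balls \cite{cox59}.

For general bodies, Nasz\'odi \cite{nas10} showed that $g_\alpha(d)/d\to1$ when $\alpha$ is fixed, and Glazyrin \cite{gla19b} proved that $g_\alpha(d)\geq d-\lceil\alpha\rceil\ln^2d$ for $d\geq3$. The latter estimate says nothing once $\alpha\geq d/\ln^2d$. The largest possible value of $g_0(B)$, which is the subject of Hadwiger's conjecture, is now known up to a factor $O(d\ln d)$ \cite{gor26}. We are not aware of comparable progress on Conjecture \ref{conj:general} for $\alpha\geq2$.

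Our main result is that
$$g_\alpha(B)=d+1-\lceil\alpha\rceil\qquad\text{for every ellipsoid and every simplex }B\subset\mathbb{R}^d$$
and all $0\leq\alpha\leq d+1$. For an arbitrary convex body and $1\leq\alpha\leq d$, we prove that
$$g_\alpha(B)\geq\frac{(d-\alpha)^2}{60d}\qquad\text{and}\qquad g_\alpha(B)\geq d-2\alpha\ln^2\frac{20d}{\alpha}.$$
These two bounds determine exactly for which exponents $g_\alpha(d)$ is asymptotic to $d$, and for which it has order $d$. They do not give the exact value, so we do not settle Conjecture \ref{conj:general} for all bodies.

Section \ref{sect:regular} introduces regular coverings of a convex body and proves the conjectured inequality for them by means of mixed volumes. In Section \ref{sect:exact} we show that every covering of an ellipsoid is regular, and that every covering of a simplex becomes regular after an arbitrarily small enlargement. Section \ref{sect:general} deals with arbitrary bodies and is independent of the two sections before it.

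\section{Regular coverings}\label{sect:regular}

A \textit{barrier} for a convex body $B$ is a differentiable strictly convex function $f$ on $\inte B$ that tends to $+\infty$ at the boundary. We put $f=+\infty$ on the boundary. We call a covering of $B$ by homothets $B_1,\ldots,B_N$ \textit{regular} if there are a barrier $f$ and affine functions $\ell_1,\ldots,\ell_N$ such that, for all $x\in\inte B$ and all $i$,
\begin{equation}\label{eq:regular}
\ell_i(\nabla f(x))=\max_j\ell_j(\nabla f(x))\quad\Longrightarrow\quad x\in B_i.
\end{equation}
In other words, after the change of variables $\theta=\nabla f(x)$ the covering is refined by a power diagram.

\begin{theorem}\label{thm:regular}
For every regular covering of a convex body $B\subset\mathbb{R}^d$ by homothets with coefficients $\lambda_1,\ldots,\lambda_N\in(0,1)$, and every integer $\alpha\in[0,d]$,
$$\sum_{i=1}^N\lambda_i^\alpha\geq d+1-\alpha.$$
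\end{theorem}

The idea is to put weights on the $\alpha$-dimensional faces of the power diagram. Each such face belongs to at least $d+1-\alpha$ cells, while the faces of the $i$-th cell will carry at most a $\lambda_i^\alpha$ fraction of the total weight.

The weights come from mixed volumes. For compact convex sets $E,L\subset\mathbb{R}^d$, define $V_m(E,L)$ by
$$\Vol(E+sL)=\sum_{m=0}^dV_m(E,L)\,s^m,\qquad s\geq0.$$
Thus $V_m(E,L)$ is $\binom dm$ times the mixed volume of $d-m$ copies of $E$ and $m$ copies of $L$. As a function of $E$ it is translation invariant, monotone under inclusion, and homogeneous of degree $d-m$. It is positive if both $E$ and $L$ are $d$-dimensional \cite[Section 5.1]{sch14}.

Fix a barrier $f$ for $B$ and affine functions $\ell_i(\theta)=\langle q_i,\theta\rangle+c_i$, and put
$$\ell=\max_i\ell_i,\qquad L=\conv\{q_1,\ldots,q_N\}.$$
For $J\subseteq\{1,\ldots,N\}$, let $\sigma_J$ be the set of all $\theta\in\mathbb{R}^d$ at which the set of indices maximizing $\ell_i(\theta)$ is exactly $J$. We only consider those $J$ for which $\sigma_J$ is non-empty. These sets $\sigma_J$ partition $\mathbb{R}^d$, and on $\sigma_J$ the subdifferential of $\ell$ is the polytope
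$$Q_J=\conv\{q_i:\ i\in J\}.$$
Let $H_J$ be the orthogonal complement of the span of the vectors $q_i-q_j$, $i,j\in J$, and let $\pi_J$ be the orthogonal projection onto $H_J$. Then $\dim H_J=d-\dim Q_J$, and the difference of any two points of $\sigma_J$ lies in $H_J$.

For a convex body $E\subseteq B$, put
$$\varphi_E(\theta)=\max_{x\in E}\big(\langle\theta,x\rangle-f(x)\big).$$
By strict convexity, the maximum is attained at a single point $x_E(\theta)\in E\cap\inte B$. Hence the convex function $\varphi_E$ is differentiable, and its gradient $x_E$ is continuous. For $E=B$ we have $\nabla f(x_B(\theta))=\theta$.

The next lemma is a version of the formula for mixed volumes in terms of mixed subdivisions, due for polytopes to Betke \cite{bet92} and to Huber and Sturmfels \cite{hub95}. See also the mixed Monge--Amp\`ere measures of Passare and Rullg{\aa}rd \cite{pas04}. We include a proof. Here $\Vol_k$ is $k$-dimensional volume, and $\Vol_0$ of a point is $1$.

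\begin{lemma}\label{lem:mixed}
For every convex body $E\subseteq B$ and every integer $m\in[0,d]$,
$$V_m(E,L)=\sum_{J:\ \dim Q_J=m}\Vol_m(Q_J)\,\Vol_{d-m}\big(\pi_Jx_E(\sigma_J)\big).$$
\end{lemma}

\begin{proof}
Fix $s>0$ and let $X_J=x_E(\sigma_J)+sQ_J$. These sets lie in $E+sL$. They are measurable because $x_E$ is continuous and $\sigma_J$ is a countable union of compact sets.

We first show that almost every point of $E+sL$ lies in exactly one $X_J$. The set $X_J$ is the union of the subdifferentials of $\varphi_E+s\ell$ at the points of $\sigma_J$. Let
$$\psi(z)=\sup_\theta\big(\langle\theta,z\rangle-\varphi_E(\theta)-s\ell(\theta)\big)$$
be the conjugate function. If $z=x+sq$ with $x\in\inte E$ and $q\in L$, then $\psi(z)\leq f(x)+s\max_i|c_i|$. So $\psi$ is finite on the open set $\inte E+sL$, which has full measure in $E+sL$, and it is differentiable almost everywhere in this set. A point $z$ is a subgradient of $\varphi_E+s\ell$ at $\theta$ if and only if $\theta$ is a subgradient of $\psi$ at $z$ (see \cite[Theorems 23.5 and 25.5]{roc70} for these facts). Thus almost every $z\in E+sL$ corresponds to exactly one $\theta$, and so to exactly one $J$.

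Next we compute the volume of $X_J$. Let $\theta,\theta'\in\sigma_J$, and suppose that $x=x_E(\theta)$ and $x'=x_E(\theta')$ are distinct. Since maximizers are unique,
$$\langle\theta,x\rangle-f(x)>\langle\theta,x'\rangle-f(x'),\qquad\langle\theta',x'\rangle-f(x')>\langle\theta',x\rangle-f(x).$$
Adding these gives $\langle\theta-\theta',x-x'\rangle>0$. As $\theta-\theta'\in H_J$, it follows that $\pi_Jx\neq\pi_Jx'$. Therefore $\pi_J$ is injective on $x_E(\sigma_J)$. It is constant on $Q_J$, so every non-empty fiber of $\pi_J$ in $X_J$ is a translate of $sQ_J$. With $m=\dim Q_J$, Fubini's theorem gives
$$\Vol(X_J)=s^m\,\Vol_m(Q_J)\,\Vol_{d-m}\big(\pi_Jx_E(\sigma_J)\big).$$
Summing over $J$, we obtain $\Vol(E+sL)$ for every $s>0$. The lemma follows by comparing the coefficients of $s^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Take $f$ and $\ell_1,\ldots,\ell_N$ satisfying \eqref{eq:regular}. In the notation above, this condition says that
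\begin{equation}\label{eq:cells}
x_B(\sigma_J)\subseteq B_i\qquad\text{whenever }i\in J.
\end{equation}

We claim that $L$ is $d$-dimensional. If not, there is $v\neq0$ such that $\langle q_i,v\rangle$ does not depend on $i$. Then the whole line $\mathbb{R}v$ lies in one set $\sigma_J$. Fix $i\in J$. By \eqref{eq:cells}, $x_B(sv)\in B_i$ for all real $s$. For $s>0$ and $y\in\inte B$, the definition of $x_B$ gives
$$\langle v,x_B(sv)\rangle\geq\langle v,y\rangle-\frac{f(y)-\min f}{s}.$$
Hence $\langle v,x_B(sv)\rangle$ tends to the maximum of $\langle v,\cdot\rangle$ on $B$ as $s\to+\infty$. Likewise, it tends to the minimum as $s\to-\infty$. So $B_i$ is at least as wide as $B$ in the direction $v$, which contradicts $\lambda_i<1$.

Now let $m=d-\alpha$. By the claim, $V_m(B,L)>0$. For each $J$ with $\dim Q_J=m$, define
$$w_J=\Vol_m(Q_J)\,\Vol_\alpha\big(\pi_Jx_B(\sigma_J)\big).$$
In the rest of the proof, $J$ runs over these sets only. Each of them has at least $m+1$ elements, and Lemma \ref{lem:mixed} with $E=B$ gives $\sum_Jw_J=V_m(B,L)$.

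We show that, for every $i$,
\begin{equation}\label{eq:share}
\sum_{J\ni i}w_J\leq\lambda_i^\alpha\,V_m(B,L).
\end{equation}
We may assume that the sum is not empty. By \eqref{eq:cells}, $B_i$ then meets $\inte B$, so $E=B\cap B_i$ is a convex body. If $i\in J$ and $\theta\in\sigma_J$, the point $x_B(\theta)$ lies in $E$. It maximizes $\langle\theta,x\rangle-f(x)$ over $B$, hence also over $E$. Thus $x_E=x_B$ on $\sigma_J$, and $w_J$ is one of the terms in the formula of Lemma \ref{lem:mixed} for $E$. All terms of that formula are non-negative, so
$$\sum_{J\ni i}w_J\leq V_m(E,L)\leq V_m(B_i,L)=\lambda_i^\alpha\,V_m(B,L).$$

Finally, we sum \eqref{eq:share} over $i$:
$$V_m(B,L)\sum_{i=1}^N\lambda_i^\alpha\geq\sum_J|J|\,w_J\geq(m+1)\,V_m(B,L).$$
Dividing by $V_m(B,L)$ finishes the proof.
\end{proof}

\section{Generalized Soltan conjecture for ellipsoids and simplices}\label{sect:exact}

To apply Theorem \ref{thm:regular}, we need a barrier whose gradient turns membership in a homothet into a comparison between an affine function and a quantity that is the same for all homothets. For the ball, the logarithmic barrier does this exactly.

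\begin{proposition}\label{prop:ball}
Every finite covering of the Euclidean unit ball by smaller balls is regular.
\end{proposition}

\begin{proof}
Let $B_i$ have center $t_i$ and radius $\lambda_i<1$. Then $b_i=1+|t_i|^2-\lambda_i^2$ is positive. Put
$$f(x)=-\ln(1-|x|^2),\qquad\ell_i(\theta)=\frac{1+\langle t_i,\theta\rangle}{b_i}.$$
The function $f$ is a barrier and $\nabla f(x)=2x/(1-|x|^2)$. Hence, for $|x|<1$,
$$\ell_i(\nabla f(x))=\frac{1-|x|^2+2\langle t_i,x\rangle}{b_i(1-|x|^2)}=\frac1{1-|x|^2}\left(1+\frac{\lambda_i^2-|x-t_i|^2}{b_i}\right).$$
So $x\in B_i$ if and only if $\ell_i(\nabla f(x))\geq1/(1-|x|^2)$. Since the balls form a covering, some index satisfies this inequality. Then so does every maximizing index, which is \eqref{eq:regular}.
\end{proof}

We realize the simplex as
$$\Delta=\{x\in H:\ x_1,\ldots,x_{d+1}\geq0\},\qquad H=\{x\in\mathbb{R}^{d+1}:\ x_1+\ldots+x_{d+1}=1\}.$$
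Interiors and gradients are taken within $H$. The positive homothets of $\Delta$ in $H$ are the sets
$$\Delta(t)=\{x\in H:\ x_l\geq t_l\text{ for all }l\},\qquad t\in\mathbb{R}^{d+1},\quad\sum_lt_l<1,$$
and the coefficient of $\Delta(t)$ is $1-\sum_lt_l$.

Membership in $\Delta(t)$ involves $d+1$ inequalities. We merge them into one by raising the coordinates to a high power. A similar substitution underlies the construction of B\'ar\'any, Howe and Scarf \cite{bar94} and the hull complex of Bayer and Sturmfels \cite{bay98}.

\begin{proposition}\label{prop:simplex}
Suppose that $\Delta$ is covered by homothets with coefficients $\lambda_1,\ldots,\lambda_N\in(0,1)$, each of which meets $\Delta$. Let $p>1$ and $\kappa=(d+1)^{-1/p}$. Then $\Delta$ has a regular covering by homothets with coefficients $\lambda_1',\ldots,\lambda_N'$ satisfying
$$0<\lambda_i'\leq1-\kappa(1-\lambda_i)<1.$$
\end{proposition}

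\begin{proof}
Write the $i$-th homothet as $\Delta(t_i)$, and let $u_i$ be the vector with coordinates $u_{il}=\max\{t_{il},0\}$. A point $x\in\Delta$ lies in $\Delta(t_i)$ if and only if $x_l\geq u_{il}$ for all $l$. Such a point exists, so
$$0<1-\lambda_i\leq\sum_lu_{il}\leq1.$$
Hence the homothet $B_i=\Delta(\kappa u_i)$ contains $\Delta\cap\Delta(t_i)$, and its coefficient $\lambda_i'$ satisfies the stated bounds. We show that $B_1,\ldots,B_N$ form a regular covering.

Let $a_i$ be the vector with coordinates $u_{il}^p$, and let $A_i=\sum_lu_{il}^p>0$. Put
$$f(x)=\frac1{p-1}\sum_lx_l^{1-p},\qquad\ell_i(\theta)=\frac{d+1+\langle a_i,\theta\rangle}{A_i}.$$
The function $f$ is a barrier for $\Delta$. Fix $x\in\inte\Delta$ and let $w$ be the mean of the $d+1$ numbers $x_l^{-p}$. The gradient of $f$ within $H$ has coordinates $w-x_l^{-p}$. Therefore
$$\ell_i(\nabla f(x))=w+\frac1{A_i}\left(d+1-\sum_l\Big(\frac{u_{il}}{x_l}\Big)^p\right).$$
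There is an index $j$ with $x\in\Delta(t_j)$. For this index every ratio $u_{jl}/x_l$ is at most $1$, so $\ell_j(\nabla f(x))\geq w$. Consequently every maximizing index $i$ satisfies $\ell_i(\nabla f(x))\geq w$, that is,
$$\sum_l\Big(\frac{u_{il}}{x_l}\Big)^p\leq d+1.$$
This forces $x_l\geq\kappa u_{il}$ for all $l$, so $x\in B_i$.
\end{proof}

\begin{theorem}\label{thm:exact}
If $B\subset\mathbb{R}^d$ is an ellipsoid or a simplex and $0\leq\alpha\leq d+1$, then
$$g_\alpha(B)=d+1-\lceil\alpha\rceil.$$
\end{theorem}

\begin{proof}
By affine invariance, we may assume that $B$ is the unit ball or $\Delta$.

For the lower bound there is nothing to prove if $\alpha>d$. Since $\lambda^\alpha\geq\lambda^{\lceil\alpha\rceil}$ for $0<\lambda<1$, we may assume that $\alpha$ is an integer. For the ball, the bound follows from Proposition \ref{prop:ball} and Theorem \ref{thm:regular}. For the simplex, discard the homothets that miss $\Delta$. Proposition \ref{prop:simplex} and Theorem \ref{thm:regular} give
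$$\sum_i\big(1-\kappa(1-\lambda_i)\big)^\alpha\geq d+1-\alpha.$$
Now let $p\to\infty$, so that $\kappa\to1$.

The upper bound $g_\alpha(B)\leq d+1-\lceil\alpha\rceil$ for the ball is due to Glazyrin \cite[Theorem 1 and Corollary 2]{gla19b}. For the simplex, put $M=d+1-\lceil\alpha\rceil$ and take a small $\delta>0$. The $M$ homothets $\Delta(\delta e_1),\ldots,\Delta(\delta e_M)$, where the $e_l$ are the standard basis vectors, contribute at most $M$ to the sum. They leave uncovered the points of $\Delta$ with $x_1,\ldots,x_M<\delta$. If $\alpha=0$, there are no such points. Otherwise, these points lie within distance $O(\delta)$ of a face of dimension $\lceil\alpha\rceil-1$, so they can be covered by $O(\delta^{1-\lceil\alpha\rceil})$ homothets with coefficient $\delta$. These contribute $O(\delta^{\alpha+1-\lceil\alpha\rceil})$, which tends to $0$ with $\delta$.
\end{proof}

The case $\alpha=1$ for ellipsoids recovers the equality $g_1(B)=d$ of \cite{gla19a} with a different proof.

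\section{Lower bounds for arbitrary convex bodies}\label{sect:general}

For a general body we do not have a suitable barrier. Instead, we apply the covering repeatedly and use the fact that translations commute. This resembles the way Ruzsa \cite{ruz99} bounds iterated sumsets. Convexity allows us to use the same translation vectors at every step, although the size of the body changes.

\begin{lemma}\label{lem:product}
If a convex body $B\subset\mathbb{R}^n$ is covered by homothets $\lambda_iB+t_i$, $1\leq i\leq N$, with $\lambda_i\in(0,1)$, then for every $\gamma\in(0,n)$,
$$\prod_{i=1}^N\big(1-\lambda_i^\gamma\big)\leq\exp\left(-\frac{(n-\gamma)^2}{10n}\right).$$
\end{lemma}

\begin{proof}
Put
$$u=n-\gamma,\qquad\eta=\frac u{4n},\qquad\beta=n-\frac u2,\qquad\varepsilon_i=1-\lambda_i,\qquad I=\{i:\ \lambda_i\geq1/2\}.$$
For a vector $k=(k_i)_{i\in I}$ of non-negative integers, let
$$\tau(k)=1+\eta-\sum_{i\in I}k_i\varepsilon_i,\qquad v(k)=\sum_{i\in I}k_it_i.$$

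Given $x\in(1+\eta)B$, we start with $k=0$ and increase $k$ while keeping $x\in v(k)+\tau(k)B$. If $\tau=\tau(k)<1$, we stop. Otherwise, let $y=x-v(k)\in\tau B$. Scaling the covering by $\tau$, we find $i$ such that $y-\tau t_i\in\tau\lambda_iB$. If $i\notin I$, we stop. If $i\in I$, then by convexity
$$y-t_i=\Big(1-\frac1\tau\Big)y+\frac1\tau(y-\tau t_i)\in(\tau-1)B+\lambda_iB=(\tau-\varepsilon_i)B,$$
and we increase $k_i$ by $1$. The process terminates, and $\tau(k)$ stays positive throughout.

It follows that $(1+\eta)B$ is covered by the following sets:
\begin{itemize}
\item $v(k)+\tau(k)B$, for all $k$ with $0<\tau(k)<1$;
\item $v(k)+\tau(k)(t_j+\lambda_jB)$, for all $k$ with $\tau(k)\geq1$ and all $j\notin I$.
\end{itemize}
Writing $r(k)=\tau(k)/(1+\eta)\leq1$ and comparing volumes, we get
\begin{equation}\label{eq:volume}
1\leq\sum_{0<\tau(k)<1}r(k)^n+\sum_{j\notin I}\lambda_j^n\sum_{\tau(k)\geq1}r(k)^n.
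\end{equation}

For $i\in I$, using $\lambda_i\geq1/2$ and $\varepsilon_i\leq-\ln\lambda_i$, we have
$$1-\frac{\varepsilon_i}{1+\eta}\leq\lambda_i+\eta\varepsilon_i\leq\lambda_ie^{2\eta\varepsilon_i}\leq\lambda_i^{1-2\eta}.$$
Also $(1-2\eta)\beta=n(1-u/(2n))^2\geq\gamma$. Hence, whenever $\tau(k)>0$,
$$r(k)^\beta\leq\prod_{i\in I}\Big(1-\frac{\varepsilon_i}{1+\eta}\Big)^{\beta k_i}\leq\prod_{i\in I}\lambda_i^{\gamma k_i}.$$
So the sum of $r(k)^\beta$ over all such $k$ is at most $P=\prod_{i\in I}(1-\lambda_i^\gamma)^{-1}$.

In the first sum of \eqref{eq:volume} we have $r(k)^n\leq(1+\eta)^{-u/2}r(k)^\beta$. In the second we have $r(k)^n\leq r(k)^\beta$ and $\lambda_j^n\leq2^{-u}\lambda_j^\gamma$. Since $\eta\leq1/4$, we have $\ln(1+\eta)\geq4\eta/5$, and both $(1+\eta)^{-u/2}$ and $2^{-u}$ are at most $e^{-u^2/(10n)}$. Therefore
$$e^{u^2/(10n)}\leq P\Big(1+\sum_{j\notin I}\lambda_j^\gamma\Big)\leq\prod_{i=1}^N\big(1-\lambda_i^\gamma\big)^{-1}.\qedhere$$
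\end{proof}

Lemma \ref{lem:product} is weak when some coefficients are very close to $1$. We remove such homothets by projecting, following the proof of \cite[Theorem 4]{gla19b}.

\begin{lemma}\label{lem:projection}
Let $n\geq2$. If an $n$-dimensional convex body is covered by homothets with coefficients $\lambda_1,\ldots,\lambda_N\in(0,1)$, then some $(n-1)$-dimensional convex body is covered by its homothets with coefficients $\lambda_2,\ldots,\lambda_N$.
\end{lemma}

\begin{proof}
Place the origin in the interior of the body $B$, and write the first homothet as $\lambda_1B+t_1$. Choose a unit vector $e$ such that $t_1$ is a non-negative multiple of $e$, and let $\pi$ be the projection along $e$. For $y\in\pi B$, let $x$ be the point of $B\cap\pi^{-1}(y)$ with the smallest value of $\langle e,x\rangle$. If $x$ belonged to the first homothet, we would have $x-t_1\in\lambda_1B\subset\inte B$, contrary to the choice of $x$. Thus $x$ belongs to another homothet, and $y$ belongs to its projection. Projections of homothets of $B$ are homothets of $\pi B$ with the same coefficients.
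\end{proof}

\begin{theorem}\label{thm:general}
For all real $\alpha\in[1,d]$,
$$g_\alpha(d)\geq\frac{(d-\alpha)^2}{60d}\qquad\text{and}\qquad g_\alpha(d)\geq d-2\alpha\ln^2\frac{20d}\alpha.$$
\end{theorem}

\begin{proof}
Consider a covering of a $d$-dimensional convex body with coefficients $\lambda_1\geq\ldots\geq\lambda_N$, and let $S=\sum\lambda_i^\alpha$. For every integer $n\in[1,d]$, Lemma \ref{lem:projection} applied $d-n$ times gives an $n$-dimensional body covered with the coefficients $\lambda_i$, $i>d-n$. In particular, $N>d-n$. By Lemma \ref{lem:product} and the inequality $-\ln(1-z)\leq3z/2$ for $0\leq z\leq1/2$,
\begin{equation}\label{eq:tail}
\sum_{i>d-n}\lambda_i^\gamma\geq\frac{(n-\gamma)^2}{15n}\qquad\text{whenever }0<\gamma<n\text{ and }\lambda_{d-n+1}^\gamma\leq\frac12.
\end{equation}

For the first bound, we may assume that $m=d-\alpha$ is positive. Let $j$ be the number of indices with $\lambda_i^\alpha>1/2$. If $j\geq m/2$, then $S\geq m/4\geq m^2/(60d)$. Otherwise we apply \eqref{eq:tail} with $n=d-j$ and $\gamma=\alpha$. Here $n-\gamma>m/2$, so again $S\geq m^2/(60d)$.

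The second bound is negative if $4\alpha>d$, so we assume that $4\alpha\leq d$. We may also assume that $S\leq d$. Take an integer $n$ with $4\alpha\leq n\leq d$ and put $a=\lambda_{d-n+1}^{n/4}$. We claim that $a\geq n/(60d)$. This is clear if $a>1/2$. If $a\leq1/2$, we use \eqref{eq:tail} with $\gamma=n/2$. Since $\lambda_i^{n/2}\leq a\lambda_i^\alpha$ for $i>d-n$, it gives $n/60\leq aS\leq ad$, as claimed. Consequently,
$$\lambda_{d-n+1}^\alpha=a^{4\alpha/n}\geq1-\frac{4\alpha}n\ln\frac{60d}n.$$
We sum these inequalities over $n=\lceil4\alpha\rceil,\ldots,d$. The function $z^{-1}\ln(60d/z)$ is positive and decreasing on $(0,d]$, and $\lceil4\alpha\rceil-1\geq3\alpha$. Therefore
$$S\geq d-4\alpha-4\alpha\int_{3\alpha}^d\frac1z\ln\frac{60d}z\,dz=d-4\alpha-2\alpha\left(\ln^2\frac{20d}\alpha-\ln^260\right)\geq d-2\alpha\ln^2\frac{20d}\alpha.\qedhere$$
\end{proof}

We know that $g_\alpha(d)\leq d+1-\lceil\alpha\rceil$, and that $g_\alpha(d)\geq g_1(d)$ for $\alpha\leq1$. Together with Theorem \ref{thm:general}, this gives the full range of validity of Nasz\'odi's asymptotic formula.

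\begin{corollary}\label{cor:asymptotic}
Let $\alpha=\alpha(d)\in[0,d]$ and $d\to\infty$. Then $g_\alpha(d)/d\to1$ if and only if $\alpha/d\to0$, and $\liminf g_\alpha(d)/d>0$ if and only if $\limsup\alpha/d<1$.
\end{corollary}

The largest remaining gap is at exponents close to $d$. When $0\leq d-\alpha\leq\sqrt d$, Theorem \ref{thm:general} gives less than the volume bound $g_\alpha(d)\geq1$, whereas Conjecture \ref{conj:general} predicts the value that Theorem \ref{thm:exact} establishes for ellipsoids and simplices.

\end{document}
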